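\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}

\title{MacKay--Neal Codes Achieve List-Decoding Capacity\\at Fixed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
MacKay--Neal codes are known to reach the capacity of memoryless
symmetric channels without growth of the node degrees. We prove that
fixed degrees also suffice against worst-case errors. For every rational
rate $R$ there is one choice of degrees with the following property.
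For each fixed $\eps>0$, with probability tending to one, every Hamming
ball of relative radius $p$ with $h_2(p)=1-R-\eps$ contains at most
$h_2(p)/\eps+1$ codewords. This is the list size of a random linear
code. The same codes reach the list-decoding capacity for erasures and
the random-coding exponent on every binary-input memoryless symmetric
channel. A variant has these properties and is encoded by $O(N)$ XOR
gates, where $N$ is the blocklength and the implied constant is
absolute: it depends on neither the rate nor the gap to capacity. The
proof bounds the probability that $t$ given words are codewords by an
estimate that needs no relation between $t$ and the degrees. The estimate
applies when the punctured symbols are within a bounded number of bits
of uniform, and an induction along the list shows that they always are.
The results concern list sizes; no efficient list decoder is claimed.
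\end{abstract}

\section{Introduction}\label{sec:introduction}
A code can have a sparse graph even though its parity-check matrix is
dense, provided that some variables of the graph are punctured, that is,
left untransmitted. MacKay--Neal (MN) codes are the basic
example~\cite{MacKay99}. On binary-input memoryless symmetric (BMS)
channels, puncturing removes the growth of the degrees that low-density
parity-check (LDPC) codes need near capacity~\cite{HA10}. Kasai recently
proved that three sockets of each type per check are
enough~\cite{Kasai26}. In this sense a bounded graph is as good as a
random linear code when the noise is random.

A random linear code also withstands an adversary who knows the code.
At any rate below $1-h_2(p)$, every Hamming ball of relative radius $p$
contains a bounded number of its codewords, whereas at higher rates every
code has exponentially large lists. The rate $1-h_2(p)$ is the
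list-decoding capacity. We ask whether it can be reached by a graph whose
degrees are chosen before the gap to capacity is known.

\subsection{Main results}
The $(\ell,r,g)$ MN ensemble has $N$ transmitted variables of degree $g$,
$K=rN/\ell$ punctured variables of degree $\ell$, and $N$ checks. Each
check has $r$ punctured and $g$ transmitted sockets.
Section~\ref{sec:ensemble} gives the details. For sequences $c,y$ of
length $N$, let $\widehat H(y)$ and $\widehat H(c\mid y)$ be the entropy of
$y_i$ and the conditional entropy of $c_i$ given $y_i$ when the index $i$
is uniform. Throughout, $\xi=N^{-1/3}$.

\begin{theorem}\label{thm:main}
Fix a rational $R\in(0,1)$ and a number $b\ge1$. There are degrees
$(\ell,r,g)$ with $r/\ell=R$, depending only on $R$ and $b$, for which
the following holds with probability tending to one as $N\to\infty$ with
$K=RN$ integral. The MN code $C$ of Definition~\ref{def:ensemble} has
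dimension at least $K-1$ and satisfies both statements below,
simultaneously for all $\eps\in[3b/\log_2N,\,1-R]$.
\begin{enumerate}
\item[(i)] Let $p<1/2$ satisfy $h_2(p)=1-R-\eps$. If $L$ distinct
codewords have average Hamming distance at most $pN$ from some
$y\in\F^N$, then
\[
 L\le\frac{1-R}{\eps-\xi}.
\]
In particular, this bounds the number of codewords in every ball of
radius $pN$.
\item[(ii)] For every sequence $y$ over any finite alphabet with
$\widehat H(y)\le b$, the codewords $c$ with
$\widehat H(c\mid y)\le1-R-\eps$ span a space of dimension at most
$(b+\xi)/\eps$.
\end{enumerate}
\end{theorem}

For fixed $\eps$ and large $N$, part~(i) reads
$L\le\lfloor h_2(p)/\eps\rfloor+1$. Part~(ii) treats a general received
sequence. For example, let $y$ indicate a set of at most $(1-R-\eps)N$
erased positions. Part~(ii) with $b=1$ shows that the codewords supported
on this set form a space of dimension at most $(1+\xi)/\eps$. The order
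$1/\eps$ cannot be improved by any linear code~\cite{Guruswami03}.
The choice $b=1$ therefore covers both errors and erasures.

Encoding an MN code requires solving a sparse linear system. Our second
theorem replaces this step by a circuit, and its bound is uniform in the
rate.

\begin{theorem}\label{thm:circuit}
There is an absolute constant $c_0$ with the following property. For every
rational $R\in(0,1)$, every $b\ge1$, and all sufficiently large $N$ with
$K=RN$ integral, there is an injective linear map $\F^K\to\F^N$ that is
computed by at most $c_0bN$ two-input XOR gates and whose image satisfies
(i) and~(ii) for all $\eps\in[3b/\log_2N,\,1-R]$.
\end{theorem}

The map is random and succeeds with probability tending to one. Each gate
is a parity check on three variables, so these codes also have graphs
with at most $3c_0b$ edges per transmitted bit at every rate.
Lemma~\ref{lem:bms} shows that both constructions attain the
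random-coding exponent on all BMS channels. The degrees in
Theorem~\ref{thm:main} are large and have not been optimized. They cannot
always be three: by Lemma~\ref{lem:three}, the $(\ell,3,3)$ ensemble
violates~(ii) at low rates.

\subsection{Relation to previous results}
MacKay's capacity theorem lets the degrees grow as the gap
closes~\cite{MacKay99}. Statistical mechanics predicted that this growth
is unnecessary~\cite{Murayama00}. Hsu and Anastasopoulos proved that a
related construction with bounded degrees reaches BMS capacity under
maximum-likelihood decoding and meets the Gilbert--Varshamov
bound~\cite{HA10}. Kasai proved capacity achievement for the
$(\ell,3,3)$ ensemble under MAP decoding~\cite{Kasai26} and, with spatial
coupling, under sum-product decoding~\cite{Kasai26SC}. These results
concern random noise or minimum distance. The counting proofs among them
examine one competing word at a time. Minimum distance alone controls
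lists only up to the Johnson radius, and at gap $\eps$ from capacity about
$1/\eps$ words must be examined together. The worst-case requirement is
also the stronger one: linear codes that achieve list-decoding capacity
and have growing distance achieve capacity on the binary symmetric
channel~\cite{PSW25}.

Random linear codes achieve list-decoding capacity~\cite{ZP81}. Li and
Wootters, refining the potential argument of~\cite{GHSZ02}, proved the
list-size bound $h_2(p)/\eps+2$ for binary random linear
codes~\cite{LW21}. For small $\eps$ this is tight up to an additive
constant, and it extends to the average radius~\cite{GLMRSW22}.
Part~(i) matches these bounds.

The closest result for sparse graphs is due to Mosheiff, Resch, Ron-Zewi,
Silas, and Wootters~\cite{MRRSW20}. They show that Gallager's LDPC
ensemble shares the local properties of random linear codes, with a row
weight that grows with the list size and with $1/\eps$. Some growth is
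unavoidable without punctured variables, by Gallager's syndrome
argument~\cite{Gallager63}. If $(1-R)N$ checks have weight at most $k$,
the syndrome of Bernoulli$(p)$ noise has entropy at most
$(1-R)Nh_2\bigl((1-(1-2p)^k)/2\bigr)$. Near capacity this falls short of
$Nh_2(p)$ by a linear amount, so some coset contains exponentially many
words of weight about $pN$.

Spielman constructed asymptotically good codes with encoders of linear
size~\cite{Spielman96}. Druk and Ishai~\cite{DI14}, using the hashing
method of~\cite{IKOS08}, obtained such encoders at the Gilbert--Varshamov
bound. Their argument rests on pairwise independence. Linear-time
encodable and list-decodable codes over large alphabets go back
to~\cite{GI03}, with constants that depend on the target radius. We know
of no earlier binary family that reaches list-decoding capacity with a
number of edges or gates per bit independent of the gap.

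Several ingredients are borrowed. Describing a list by the empirical
distribution of its symbols, and testing all of its subspaces, is the
method of~\cite{MRRSW20}. The splitting argument in
Lemma~\ref{lem:list} is an entropy version of the doubling step
in~\cite{GHSZ02,LW21}. The estimate for very light words in
Appendix~\ref{app:weights} is the socket containment argument
of~\cite[App.~B]{Kasai26}. Feeding a good code into a random sparse layer
appears in~\cite{HA10,IKOS08}. The new steps are the bound of
Lemma~\ref{lem:matrix}, whose conditions on the degrees do not involve
the number of words, the induction of Lemma~\ref{lem:bootstrap}, and the
layered encoder of Section~\ref{sec:encoder}.

\subsection{Proof outline}
Arrange $t$ independent codewords as the columns of an $N\times t$ matrix
$V$, and let $H(V)$ be the entropy of a uniformly chosen row. A random
linear code contains, on average, at most $2^{N\Delta}$ matrices with a
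given row distribution, where $\Delta=H(V)-(1-R)t$. It therefore contains
none with $\Delta$ appreciably negative. A large list produces a subspace
with negative $\Delta$, so our aim is to exclude such subspaces from the
MN code.

A direct first moment fails when $t$ is large compared with the degrees.
For instance, the graph splits into two halves with probability
$2^{-O(N)}$, and this rare event creates $2^{\Omega(tN)}$ additional
solutions. We therefore keep track of the matrix $U$ of punctured words
and of its deficiency $D=t-H(U)$. A deficiency $D$ reduces the number of
choices for $U$ by the factor $2^{-KD}$. Section~\ref{sec:check} shows
that, on an expanding graph, it raises the probability of satisfying the
checks by at most $2^{KD/2}$, as long as $D$ is bounded. The sum over the
$2^t$ characters of $\F^t$ is controlled by Parseval's identity in terms
of $D$ alone. Symbols that are too frequent for this estimate are
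controlled by expansion.

It follows that $\Delta\ge RD/2-\xi$ whenever $D$ is bounded.
Section~\ref{sec:subcodes} uses this inequality to prove its own
hypothesis. When the words of a list are added one at a time, $\Delta$
never exceeds the entropy $b$ of the received sequence. The inequality
then keeps $D$ below about $2b/R$, while one more word raises $D$ by at
most one. Thus $D$ stays bounded however long the list is.
Section~\ref{sec:lists} converts the resulting bound $\Delta\ge-\xi$ into
list sizes.

\section{Ensemble and notation}\label{sec:ensemble}
Vectors and matrices have entries in $\F$, and entropies are in bits.
The Hamming weight of $v\in\F^n$ is $|v|$, and its bias is $1-2|v|/n$.
We put $t_N=\frac12\log_2N$. The rate $R$ and the parameter $b$ are fixed,
and $N$ is sufficiently large in terms of them.

An $n'\times n$ \emph{socket matrix} with $r$ sockets per check is
obtained by uniformly matching $r$ sockets at each of $n'$ checks to
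$rn'/n$ sockets at each of $n$ variables. Parallel edges are added modulo
two. In a \emph{sampled matrix}, each check socket is instead attached to
an independent uniform variable. In both cases we retain the underlying
graph along with the matrix.

\begin{definition}[MN ensemble]\label{def:ensemble}
Let $R=r/\ell$ and $K=RN$. Let $A$ be an $N\times K$ socket matrix with
$r$ sockets per check, and let $B$ be an independent $N\times N$ socket
matrix with $g$ sockets per check. The $(\ell,r,g)$ MN code is
\[
 C=\{v\in\F^N:Au+Bv=0\text{ for some }u\in\F^K\}.
\]
\end{definition}

For $r=g=3$ this is the ensemble of~\cite{Kasai26}.

\begin{definition}[Type, deficiency, and excess]
The \emph{type} of $X\in\F^{n\times t}$ is the distribution on $\F^t$ of a
uniformly chosen row. Its entropy is $H(X)$, and the \emph{deficiency} of
$X$ is $D(X)=t-H(X)$. The matrix is \emph{$\theta$-balanced} if $X\chi$
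has bias in $[-\theta,\theta]$ for every nonzero $\chi\in\F^t$. For a
subspace $E\subseteq\F^N$, put $H(E)=H(X)$, where the columns of $X$ form
a basis of $E$. The \emph{excess} of $E$ is
\[
 \Delta(E)=H(E)-(1-R)\dim E .
\]
\end{definition}

A change of basis permutes $\F^t$, so these quantities do not depend on
the basis. Appending a column raises $H$, and hence also $D$, by an amount
between zero and one. At a random coordinate, the symbol of $E\cap F$ is a
function of the symbol of $E$ and also of the symbol of $F$. Submodularity
of entropy therefore gives
\begin{equation}\label{eq:submodular}
 \Delta(E+F)+\Delta(E\cap F)\le\Delta(E)+\Delta(F).
\end{equation}

We use three standard facts about types
\cite[Thms.~11.1.1, 11.1.3, and 11.1.4]{CT06}. Matrices in
$\F^{n\times t}$ have at most $(n+1)^{2^t}$ types. At most $2^{nH(\sigma)}$
matrices have type $\sigma$. If $\sigma$ is such a type, then $n$
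independent samples from $\sigma$ have type exactly $\sigma$ with
probability at least $(n+1)^{-2^t}$.

The last fact compares sockets with independent samples. Place the rows of
a fixed matrix $X$ of type $\sigma$ on the variables of a socket matrix.
The symbols seen at the $rn'$ check sockets are distributed as independent
samples from $\sigma$ conditioned on having type $\sigma$. Hence every
event $\mathcal E$ determined by these symbols satisfies
\begin{equation}\label{eq:comparison}
 \Pr\{\mathcal E\}\le(rn'+1)^{2^t}\Pr\nolimits_{\rm iid}\{\mathcal E\}.
\end{equation}
For a sampled matrix the symbols are already independent, and
\eqref{eq:comparison} is trivial.

\begin{definition}\label{def:generic}
A linear code $C\subseteq\F^N$ is \emph{$b$-generic} if the following
holds. Let $E_1\subset\dots\subset E_t\subseteq C$ be any chain of
subspaces with $t\le t_N$, $\dim E_i=i$, and $\Delta(E_i)\le b$ for all
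$i$. Then every subspace $F\subseteq E_t$ has $\Delta(F)\ge-\xi$.
\end{definition}

\section{A probability bound for sparse parity checks}\label{sec:check}
In this section $A$ is an $n'\times n$ socket matrix with $r$ sockets per
check, and $\rho=n/n'\le1$. The matrix $B$ is an independent socket matrix
or sampled matrix with $n'$ checks and $g$ sockets per check. We fix
$\overline D\ge1$ and $0<\theta<1$, and assume
\begin{equation}\label{eq:degrees}
 r\,2^{28-r}\le\rho,\qquad
 \theta^g\le\rho\,2^{-(4\overline D+r+5)} .
\end{equation}
Neither condition involves the number $t$ of words.

Call $A$ \emph{expanding} if, for every set $S$ of at most $n/2$
variables, at most $|S|/8$ checks have $r-1$ or more of their sockets
attached to $S$.

\begin{lemma}\label{lem:expansion}
Under the first condition in~\eqref{eq:degrees}, $A$ is expanding with
probability $1-O(n^{-2})$.
\end{lemma}

The proof is a union bound, given in Appendix~\ref{app:expansion}.

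Let $\sigma$ be a distribution on $\F^t$ with
$D=t-H(\sigma)\le\overline D$. Put $\phi=2^t\sigma$ and
$\lambda=2^{4\overline D}$. A symbol $u$ is \emph{heavy} if
$\phi(u)>\lambda$ and \emph{light} otherwise. Let $\alpha$ be the total
probability of the heavy symbols. The function $\psi(x)=x\ln x-x+1$ is
nonnegative, and
\begin{equation}\label{eq:psi}
 2^{-t}\sum_u\psi(\phi(u))=D\ln2 .
\end{equation}
For $x>\lambda\ge16$ we have $\psi(x)\ge\frac12x\ln x$. Consequently
\begin{equation}\label{eq:heavy}
 \sum_{u\ \rm heavy}\sigma(u)\log_2\phi(u)\le2D,\qquad
 \alpha\le\frac{D}{2\overline D}\le\min\Bigl\{\frac12,\frac D2\Bigr\}.
\end{equation}

Even one heavy symbol of small probability can make the sum of $r$
independent symbols far more likely than $2^{-t}$ to take a particular
value. We discount the configurations responsible for this. Define
$\omega(u_1,\dots,u_r)=1$ if at least two of the $u_i$ are light.
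Otherwise let $1/\omega$ be the second smallest of the numbers
$\phi(u_1),\dots,\phi(u_r)$, counted with multiplicity. That number exceeds
$\lambda$, so $0<\omega\le1$ always. For a measure $\mu$ on $\F^t$, write
$\widehat\mu(\chi)=\sum_u\mu(u)(-1)^{\chi\cdot u}$.

\begin{lemma}\label{lem:one-check}
Let $\tau$ be a distribution on $\F^t$ with
$|\widehat\tau(\chi)|\le\theta$ for all $\chi\ne0$. Let
$U_1,\dots,U_r\sim\sigma$ and $W_1,\dots,W_g\sim\tau$ be independent, and
let $\Sigma$ be their total sum. Then, for every $z\in\F^t$,
\begin{equation}\label{eq:one-check}
 \E\bigl[\omega(U_1,\dots,U_r)\,\one\{\Sigma=z\}\bigr]\le2^{-t+\rho D/4}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_0+\sigma_1$, where $\sigma_0$ is the restriction to
light symbols, and put $\phi_0=2^t\sigma_0$. On $(0,\lambda]$ we have
$\psi''\ge1/\lambda$, and $\psi(1)=\psi'(1)=0$. Hence
$(x-1)^2\le2\lambda\psi(x)$ for $0\le x\le\lambda$. For $x>\lambda$ we have
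$\psi(x)\ge1$. Thus $(\phi_0(u)-1)^2\le2\lambda\psi(\phi(u))$ for every
$u$. Parseval's identity and~\eqref{eq:psi} give
\begin{equation}\label{eq:parseval}
 \sum_{\chi\ne0}\widehat\sigma_0(\chi)^2
 \le2^{-t}\sum_u(\phi_0(u)-1)^2\le2\lambda D .
\end{equation}

First consider the outcomes with at least two light $U_i$. By Fourier
inversion, their contribution to~\eqref{eq:one-check} is
\[
 2^{-t}\sum_\chi(-1)^{\chi\cdot z}\,\widehat\tau(\chi)^g
 \sum_{j=2}^r\binom rj\widehat\sigma_0(\chi)^j\,\widehat\sigma_1(\chi)^{r-j}.
\]
For $\chi=0$ the inner sum is a probability. For $\chi\ne0$ its absolute
value is at most $2^r\widehat\sigma_0(\chi)^2$. By~\eqref{eq:parseval}
and~\eqref{eq:degrees}, the contribution is at most
\[
 2^{-t}\bigl(1+2^{r+1}\lambda\theta^gD\bigr)\le2^{-t}(1+\rho D/16).
\]

In any other outcome, choose an index $i$ that minimizes $\phi(U_i)$.
Then $\omega\le1/\phi(U_i)$, and the other $r-1$ symbols $U_j$ are heavy.
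Fix $i$ and condition on all symbols except $U_i$. Exactly one value $u$
of $U_i$ gives $\Sigma=z$. If $\sigma(u)>0$, it contributes
$\sigma(u)/\phi(u)=2^{-t}$. Summing over $i$ and using~\eqref{eq:heavy}
and~\eqref{eq:degrees}, these outcomes contribute at most
\[
 2^{-t}r\alpha^{r-1}\le2^{-t}r2^{1-r}D\le2^{-t}\rho D/16 .
\]
The total is at most $2^{-t}(1+\rho D/8)$, and $1+x\le4^x$ for $x\ge0$.
\end{proof}

The discount $\omega$ must be repaid when the checks are combined.
Expansion makes the repayment small, because few checks can see almost
only heavy symbols.

\begin{lemma}\label{lem:matrix}
Let $U\in\F^{n\times t}$ satisfy $D(U)\le\overline D$. Let $W$ be a
$\theta$-balanced matrix with $t$ columns and one row for each variable of
$B$. Let $M\le n'$ and $Z\in\F^{M\times t}$. The probability that $A$ is
expanding and that the first $M$ rows of $AU+BW$ equal $Z$ is at most
\begin{equation}\label{eq:matrix}
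 \bigl[(rn'+1)(gn'+1)\bigr]^{2^t}\;2^{-Mt+nD(U)/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma$ and $\tau$ be the types of $U$ and $W$, and put $D=D(U)$.
Since $\widehat\tau(\chi)$ is the bias of $W\chi$,
Lemma~\ref{lem:one-check} applies. Let $\omega_a$ be the value of $\omega$
on the $r$ rows of $U$ seen by check $a$.

Suppose that $A$ is expanding. For $x\ge0$, let $S_x$ be the set of
variables whose row $u$ satisfies $\phi(u)>\max\{\lambda,2^x\}$.
By~\eqref{eq:heavy}, $|S_x|\le n/2$. A check with $\log_2(1/\omega_a)>x$
has at least $r-1$ sockets attached to $S_x$. Therefore
\[
 \sum_{a\le M}\log_2\frac1{\omega_a}
 \le\frac18\int_0^\infty|S_x|\,dx
 =\frac n8\sum_{u\ \rm heavy}\sigma(u)\log_2\phi(u)\le\frac{nD}4 .
\]
The event in the lemma is thus contained in the event $\mathcal E$ that
the $M$ equations hold and $\prod_{a\le M}\omega_a\ge2^{-nD/4}$. The event
$\mathcal E$ depends only on the symbols at the check sockets. When these
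are independent, Markov's inequality and Lemma~\ref{lem:one-check} give
\[
 \Pr\nolimits_{\rm iid}\{\mathcal E\}
 \le2^{nD/4}\bigl(2^{-t+\rho D/4}\bigr)^M\le2^{-Mt+nD/2},
\]
where we used $\rho M\le n$. Apply~\eqref{eq:comparison} to $A$ and to $B$.
\end{proof}

\section{Entropy of subcodes}\label{sec:subcodes}
We now show that both constructions are $b$-generic.
Lemma~\ref{lem:matrix} says nothing about words whose punctured symbols
have large deficiency. The first step shows that such words need not be
considered.

\subsection{Keeping the deficiency bounded}
Let $C\subseteq\F^N$ be linear, and let $\pi_j:C\to\F^{n_j}$ be finitely
many linear maps with $n_j\ge RN$. They will describe the punctured
variables as functions of the codeword. For a subspace $E\subseteq C$,
let $D_j(E)$ be the deficiency of the matrix obtained by applying $\pi_j$
to a basis of $E$. Put
\begin{equation}\label{eq:Dbar}
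 \overline D_j=2bN/n_j+2 .
\end{equation}

\begin{lemma}\label{lem:bootstrap}
Let $2\xi\le R$. Suppose that every subspace $E\subseteq C$ with
$\dim E\le t_N$ and $D_j(E)\le\overline D_j$ for all $j$ satisfies
\begin{equation}\label{eq:tradeoff}
 \Delta(E)\ge\sum_j\frac{n_j}{2N}D_j(E)-\xi .
\end{equation}
Then $C$ is $b$-generic.
\end{lemma}
\begin{proof}
Take a chain as in Definition~\ref{def:generic}, and put $E_0=\{0\}$. We
show by induction on $i$ that $D_j(E_i)\le\overline D_j-1$ for all $j$.
This is clear for $i=0$. If it holds for $i-1$, then
$D_j(E_i)\le\overline D_j$ for all $j$, because one column raises the
deficiency by at most one. Hence~\eqref{eq:tradeoff} applies to $E_i$. All
deficiencies are nonnegative and $\Delta(E_i)\le b$, so
\[
 D_j(E_i)\le\frac{2N(b+\xi)}{n_j}\le\frac{2bN}{n_j}+1=\overline D_j-1 .
\]
A subspace $F\subseteq E_t$ has $D_j(F)\le D_j(E_t)$. Thus
\eqref{eq:tradeoff} applies to $F$ as well, and gives $\Delta(F)\ge-\xi$.
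\end{proof}

\subsection{The MN ensemble}\label{sec:mn}
In the MN ensemble, the transmitted words play the role of the balanced
matrix $W$. We need a bound on their bias that does not deteriorate as $g$
increases. Define $\delta\in(0,1/2)$ by $h_2(\delta)=(1-R)/2$. We take $r$
even and $g$ odd. Then $A\one=0$, but the all-one word is not forced to be
a transmitted codeword.

\begin{lemma}\label{lem:weights}
There is $r_0=r_0(R)$ such that the following holds for every even
$r\ge r_0$ with $r/R$ integral and every odd $g\ge r$. With probability
$1-O(1/N)$, every solution of $Au+Bv=0$ other than $(0,0)$ and $(\one,0)$
satisfies $\delta N<|v|<(1-\delta)N$.
\end{lemma}

The proof is in Appendix~\ref{app:weights}. On this event
$\ker A=\{0,\one\}$. Since $\dim\ker[A\ B]\ge K$, we obtain
$\dim C\ge K-1$.

We can now choose the degrees. Put $\rho=R$, $\theta=1-2\delta$, and
$\overline D=2b/R+2$. Take an even $r\ge r_0$ for which $\ell=r/R$ is an
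integer and the first condition in~\eqref{eq:degrees} holds. Then take an
odd $g\ge r$ satisfying the second condition. These choices depend only
on $R$ and $b$.

\begin{lemma}\label{lem:mn}
With these degrees, the MN code is $b$-generic with probability $1-o(1)$.
\end{lemma}
\begin{proof}
For $1\le t\le t_N$, call a pair
$(U,V)\in\F^{K\times t}\times\F^{N\times t}$ \emph{exceptional} if $V$ is
$\theta$-balanced, $D(U)\le\overline D$, and
\[
 H(V)-(1-R)t<\frac R2D(U)-\xi .
\]
Fix the types of an exceptional pair. At most $2^{K(t-D(U))+NH(V)}$ pairs
have these types. Apply Lemma~\ref{lem:matrix} with $W=V$, $M=N$, and
$Z=0$. Apart from the prefactor in~\eqref{eq:matrix}, the probability that
$A$ is expanding and one of these pairs solves $AU+BV=0$ is at most
\[
 2^{K(t-D(U))+NH(V)}\,2^{-Nt+KD(U)/2}
 =2^{N[H(V)-(1-R)t-RD(U)/2]}\le2^{-N\xi}.
\]
Since $2^t\le\sqrt N$, both the prefactor and the number of pairs of types
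are $2^{O(\sqrt N\log N)}$, whereas $N\xi=N^{2/3}$. By
Lemma~\ref{lem:expansion}, with probability $1-o(1)$ no exceptional pair
solves the equations.

Suppose in addition that the event of Lemma~\ref{lem:weights} holds.
Choose a linear map $\pi:C\to\F^K$ with $A\pi(v)=Bv$ by lifting a basis of
$C$. A basis matrix $V$ of any subspace of $C$ is $\theta$-balanced, and
$(\pi V,V)$ solves the equations. This pair is not exceptional, which is
the hypothesis of Lemma~\ref{lem:bootstrap} for the single map $\pi$.
\end{proof}

\subsection{An encoder of linear size}\label{sec:encoder}
To obtain a circuit, we compute the balanced word directly from the
message. Spielman's theorem provides absolute constants $c_1$ and
$\delta_1>0$ and, for every $K$, a binary linear code of dimension $K$,
length at most $c_1K$, and relative distance at least $\delta_1$ that is
encoded by at most $c_1K$ XOR gates~\cite{Spielman96}.

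\begin{lemma}\label{lem:balanced}
For $0<\theta<1$ and $K\ge3$, there is a linear map $G$ on $\F^K$ such that
$Gx$ has bias in $[-\theta,\theta]$ for every $x\ne0$. It is computed by
$O(K\theta^{-2}\log(2/\theta))$ gates, with an absolute implied constant.
\end{lemma}
\begin{proof}
Double the length of Spielman's code by appending zeros. Every nonzero
codeword then has bias in $[0,1-\delta_1]$. Take
$m=O(\log(2/\theta))$ with $(1-\delta_1)^m\le\theta/2$. Form
$\lceil8K/\theta^2\rceil$ outputs, each the sum of $m$ independent uniform
coordinates of the codeword. For fixed $x\ne0$, the outputs are
independent and their expected bias is in $[0,\theta/2]$. By Hoeffding's
inequality~\cite{Hoeffding63}, their actual bias lies outside
$[-\theta,\theta]$ with probability at most $2e^{-K}$. A union bound
applies because $2^K\cdot2e^{-K}<1$.
\end{proof}

A single sparse layer from $K$ to $N$ coordinates would need
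$\overline D$, and hence the number of sockets, to grow as $R$ decreases.
We avoid this by doubling the length repeatedly. Put
\[
 J=\lceil\log_2(1/R)\rceil\ge1,\qquad n_j=2^jK,\qquad
 \theta=2^{-J/4},\qquad r=35 .
\]
Thus $N\le n_J<2N$. For $0\le j<J$, define $\overline D_j$
by~\eqref{eq:Dbar}, and let
\[
 g_j=\bigl\lceil4(4\overline D_j+r+6)/J\bigr\rceil .
\]
Then~\eqref{eq:degrees} holds with $\rho=1/2$,
$\overline D=\overline D_j$, and $g=g_j$.

\begin{definition}[Layered encoder]\label{def:encoder}
Fix $G$ as in Lemma~\ref{lem:balanced}. For $0\le j<J$, let $A_j$ be an
$n_{j+1}\times n_j$ socket matrix with $r$ sockets per check. Let $B_j$ be
a sampled matrix with $n_{j+1}$ checks and $g_j$ sockets per check, whose
variables are the outputs of $G$. All these matrices are independent.
Given a message $x\in\F^K$, compute
\[
 x^{(0)}=x,\qquad x^{(j+1)}=A_jx^{(j)}+B_jGx,
\]
and transmit the first $N$ coordinates of $x^{(J)}$.
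\end{definition}

\begin{lemma}\label{lem:encoder}
The layered encoder uses at most $c_0bN$ gates, with $c_0$ absolute. With
probability $1-o(1)$, it is injective and its image is $b$-generic.
\end{lemma}
\begin{proof}
The map $G$ uses $O(KJ2^{J/2})=O(K2^J)=O(N)$ gates. We have
$g_j\le197+32bN/(Jn_j)$ and $\sum_{j<J}n_{j+1}<4N$. The layers therefore
use at most
\[
 \sum_{j<J}n_{j+1}(r+g_j)\le928N+64bN
\]
gates.

Fix $1\le t\le t_N$ and matrices $X_j\in\F^{n_j\times t}$ for $0\le j<J$
and $V\in\F^{N\times t}$. Assume that $X_0$ has independent columns and
that $D_j:=D(X_j)\le\overline D_j$ for all $j$. The matrix $GX_0$ is
$\theta$-balanced. Apply Lemma~\ref{lem:matrix} to each layer, using all
its rows except in the last layer, where $M=N$. The layers are
independent. Hence the probability that all $A_j$ are expanding and that
the encoder maps $X_0$ through $X_1,\dots,X_{J-1}$ to $V$ is at most
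\begin{equation}\label{eq:layers}
 N^{O(2^t)}\;2^{-t(n_1+\dots+n_{J-1}+N)+\frac12\sum_{j<J}n_jD_j}.
\end{equation}
The implied constant in the prefactor depends only on $R$ and $b$. The
number of such sequences of matrices with prescribed types is at most
$2^{\sum_{j<J}n_j(t-D_j)+NH(V)}$. Its product with~\eqref{eq:layers} is
\[
 N^{O(2^t)}\;2^{N[H(V)-(1-R)t]-\frac12\sum_{j<J}n_jD_j}.
\]
Sum over $t$ and over the types, as in Lemma~\ref{lem:mn}, and use
Lemma~\ref{lem:expansion} for the $J$ layers. With probability $1-o(1)$,
every such sequence actually produced by the encoder satisfies
\[
 H(V)-(1-R)t\ge\sum_{j<J}\frac{n_j}{2N}D_j-\xi .
\]
For $t=1$ the conditions $D_j\le\overline D_j$ hold automatically, and the
inequality excludes $V=0$ once $\xi<1-R$. Thus the encoder is injective.
Let $\pi_j$ send a codeword to the corresponding $x^{(j)}$. The inequality
is then the hypothesis of Lemma~\ref{lem:bootstrap}.
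\end{proof}

\section{List sizes and error probabilities}\label{sec:lists}
The first two subsections use only that $C$ is $b$-generic, where $b\ge1$.

\subsection{Worst-case errors}
The words in a list need not be linearly independent, so a bound on their
rank alone would give a list size exponential in $1/\eps$. The next lemma
obtains a contribution from every word by repeatedly splitting the list.

\begin{lemma}\label{lem:list}
Let $C$ be $b$-generic and let $y\in\F^N$. For $c\in C$, put
$\eps_c=1-R-h_2(|c+y|/N)$. Every set $\mathcal L\subseteq C$ with
$|\mathcal L|\le t_N+1$ satisfies
\begin{equation}\label{eq:list}
 \sum_{c\in\mathcal L}(\eps_c-\xi)\le1-R .
\end{equation}
\end{lemma}
\begin{proof}
Discarding nonpositive terms, we may assume that $\mathcal L$ is nonempty
and that $\eps_c>\xi$ for all $c\in\mathcal L$.

Suppose first that $y\in C$. For $c\ne y$, the line spanned by $c+y$ is a
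subspace of $C$ with excess $-\eps_c$. By Definition~\ref{def:generic} with
$t=1$, this is incompatible with $\eps_c>\xi$. Hence $\mathcal L=\{y\}$,
and~\eqref{eq:list} holds.

Now let $y\notin C$, and let $E$ be spanned by the differences of words in
$\mathcal L$. Choose $c_0,\dots,c_t\in\mathcal L$ so that the words
$c_i+c_0$, $1\le i\le t$, form a basis of $E$. Let $E_i$ be spanned by the
first $i$ of them. The symbol of $E_i$ at any coordinate is a function of
the symbols of $c_0+y,\dots,c_i+y$. Thus $H(E_i)\le(i+1)(1-R)$, and
$\Delta(E_i)\le1-R\le b$. Since $t\le t_N$, every subspace of $E$ has
excess at least $-\xi$.

We claim that for every nonempty $\mathcal M\subseteq\mathcal L$ there is a
subspace $F\subseteq\spn\{c+y:c\in\mathcal M\}$ with $F\not\subseteq C$ and
\begin{equation}\label{eq:claim}
 \Delta(F)+\xi\le-\sum_{c\in\mathcal M}(\eps_c-\xi).
\end{equation}
For $\mathcal M=\{c\}$, take the line spanned by $c+y$. If
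$|\mathcal M|\ge2$, choose a coordinate $k$ at which two words of
$\mathcal M$ differ. Split $\mathcal M$ into $\mathcal M_0$ and
$\mathcal M_1$ according to the value at $k$, and let $F_0$ and $F_1$ be
given by induction on the size.

An element of $F_a$, for $a\in\{0,1\}$, is a sum of words $c+y$ with
$c\in\mathcal M_a$. A sum with an even number of terms lies in $E$. A sum
with an odd number of terms equals $y+c'$, where $c'\in C$ has the value
$a$ at coordinate $k$. Such a sum lies outside $C$, and it cannot arise for
both values of $a$. Therefore $F_0\cap F_1\subseteq E$, and
$\Delta(F_0\cap F_1)\ge-\xi$. By~\eqref{eq:submodular},
\[
 \Delta(F_0+F_1)+\xi\le(\Delta(F_0)+\xi)+(\Delta(F_1)+\xi),
\]
so $F=F_0+F_1$ proves the claim.

Take $\mathcal M=\mathcal L$. The subspace $F\cap E$ has codimension one in
$F$, and $H(F)\ge H(F\cap E)$. Hence
$\Delta(F)\ge\Delta(F\cap E)-(1-R)\ge-\xi-(1-R)$. Together
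with~\eqref{eq:claim}, this is~\eqref{eq:list}.
\end{proof}

To deduce~(i), suppose that more than $(1-R)/(\eps-\xi)$ codewords have
average distance at most $pN$ from $y$. Keep the
$L=\lfloor(1-R)/(\eps-\xi)\rfloor+1$ closest ones. Their average distance
is still at most $pN$. Since $\eps\ge3/\log_2N$, we have $L\le t_N+1$ for
large $N$. Concavity of $h_2$, and its monotonicity on $[0,1/2]$, give
$\sum_c\eps_c\ge L\eps$. Lemma~\ref{lem:list} then gives
$L(\eps-\xi)\le1-R$, a contradiction.

\subsection{General received sequences}
Let $\widehat H(y)\le b$. Suppose that~(ii) fails, and put
$t=\lfloor(b+\xi)/\eps\rfloor+1$. There are then independent codewords
$c_1,\dots,c_t$ with $\widehat H(c_i\mid y)\le1-R-\eps$. Since
$\eps\ge3b/\log_2N$, we have $t\le t_N$ for large $N$. The span $E_i$ of
the first $i$ words satisfies
\[
 H(E_i)\le\widehat H(y)+\sum_{j\le i}\widehat H(c_j\mid y),
 \qquad\text{so}\qquad \Delta(E_i)\le b-i\eps\le b .
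\]
Because $C$ is $b$-generic, $-\xi\le\Delta(E_t)\le b-t\eps$. This
contradicts the choice of $t$ and proves~(ii).

Theorem~\ref{thm:main} now follows from Lemmas~\ref{lem:weights}
and~\ref{lem:mn}. Theorem~\ref{thm:circuit} follows from
Lemma~\ref{lem:encoder}.

\subsection{Memoryless noise}
The case $t=1$ of the same estimates controls ordinary decoding. For a BMS
channel $\mathcal W$, let $E_0(s)$ be Gallager's function for the uniform
input, in bits. The random-coding exponent is
$E_{\rm r}(R)=\max_{0\le s\le1}\{E_0(s)-sR\}$~\cite[Sec.~5.6]{Gallager68}.

\begin{lemma}\label{lem:bms}
For either construction there is an event $\mathcal G$ of probability
$1-o(1)$ with the following property. On every BMS channel, the
maximum-likelihood block error probability, averaged over the ensemble
conditioned on $\mathcal G$, is at most $N^{O(1)}2^{-NE_{\rm r}(R)}$. The
polynomial factor does not depend on the channel.
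\end{lemma}
\begin{proof}
Let $\mathcal G$ be the event that $A$, or each $A_j$, is expanding. For
the MN ensemble, include also the event of Lemma~\ref{lem:weights}. A
single column has deficiency at most one. Fix $v\ne0$, and
sum~\eqref{eq:matrix} or~\eqref{eq:layers} with $t=1$ over the punctured
words, grouped by weight. This gives
\[
 \Pr\{\mathcal G,\ v\in C\}\le N^{O(1)}2^{K-N}.
\]
In the MN ensemble, a word $v$ that is not $\theta$-balanced has
probability zero here.

By symmetry, assume that the zero word is sent and $Y$ is received. Let
$q(Y)$ be the fraction of words $v\in\F^N$ with
$\mathcal W^N(Y\mid v)\ge\mathcal W^N(Y\mid0)$. Given $Y$, the probability
of $\mathcal G$ together with an error is at most
$\min\{1,N^{O(1)}2^Kq(Y)\}$. For $0\le s\le1$ we have
$\min\{1,x\}\le x^s$, and Gallager's estimate gives
$\E\,q(Y)^s\le2^{-NE_0(s)}$~\cite[Sec.~5.6]{Gallager68}. Optimize over $s$
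and divide by $\Pr\{\mathcal G\}$.
\end{proof}

\subsection{Three sockets do not suffice at low rates}
The ensemble of~\cite{Kasai26} achieves capacity against random erasures
for every $\ell\ge4$, and its matrix $A$ is injective with probability
$1-O(1/N)$. Worst-case erasures impose an additional condition on the
degrees.

\begin{lemma}\label{lem:three}
Let $\ell>216$, $R=3/\ell$, and $0<\eps<R/6$. For large $N$, every
$(\ell,3,3)$ MN code with injective $A$ has a subcode of dimension at
least $(R/6-\eps)N-2$ supported on at most $(1-R-\eps)N$ coordinates.
\end{lemma}
\begin{proof}
A uniformly chosen set $S$ of $\lfloor K/6\rfloor$ punctured variables
contains all punctured neighbors of a given check with probability at least
$1/216-o(1)$. Since $K/3=N/\ell$ and $\ell>216$, some such $S$ contains all
punctured neighbors of a set $T$ of $\lfloor K/3\rfloor$ checks. These
checks have at most $K$ transmitted neighbors. Include those neighbors in
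a set $I$ of $\lceil(R+\eps)N\rceil$ coordinates.

Set $u=0$ on $S$ and $v=0$ on $I$. All checks in $T$ are then satisfied.
There remain $K-|S|+N-|I|$ unknowns and $N-|T|$ equations. The solution
space has dimension at least $K/6-\eps N-2$. Since $A$ is injective,
distinct solutions have distinct transmitted words.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
At every rational rate, one MN ensemble with fixed degrees reaches
list-decoding capacity for errors and for erasures, with the list size of
a random linear code for errors. A layered variant does so with an
absolute constant number of encoding gates per transmitted bit. The degrees
can remain fixed because a list supplies only a bounded amount of excess
entropy, which keeps the punctured symbols close to uniform however many
words are examined.

The argument leaves three questions open. It gives no efficient list
decoder. It does not decide whether the $(\ell,3,3)$ ensemble, which fails
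for worst-case erasures at low rates, reaches list-decoding capacity for
errors. Finally, our degrees depend on the bound $b$ in
Definition~\ref{def:generic}. Removing this dependence would show that one
bounded-degree ensemble avoids every configuration of boundedly many words
that random linear codes of slightly higher rate avoid.

\appendix

\section{Proof of the expansion estimate}\label{app:expansion}
\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Fix a size $1\le s\le n/2$, and put $a=s/n$ and $m=\lfloor s/8\rfloor+1$.
Then $s<8m$. Failure at this size requires a set $S$ of $s$ variables and
$m$ checks, each having $r-1$ sockets attached to $S$. Any $j$ specified
check sockets are all attached to $S$ with probability at most $a^j$. The
failure probability is therefore at most
\[
 \binom ns\binom{n'}m\bigl(ra^{r-1}\bigr)^m
 \le\left[\Bigl(\frac ea\Bigr)^8\,\frac{8e}{\rho a}\,ra^{r-1}\right]^m
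 =\left[\frac{8e^9r}{\rho}\,a^{r-10}\right]^m .
\]
Here we used $n'/m<8/(\rho a)$. The first condition in~\eqref{eq:degrees}
forces $r>28$. Since $8e^9<2^{16}$ and $a\le1/2$, the last bracket is at
most $r2^{28-r}a^2/\rho\le a^2$. Moreover,
$a^{2m}\le(8m/n)^24^{1-m}$, and each $m$ arises from at most eight values
of $s$. The sum over $s$ is $O(n^{-2})$.
\end{proof}

\section{Proof of the weight estimate for the transmitted code}\label{app:weights}
\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Since $A\one=0$, it suffices to consider nonzero pairs $(u,v)$ with
$a=|u|/K\le1/2$. Put $\beta=|v|/N$. Applying~\eqref{eq:comparison} with
$t=1$ to both matrices gives
\begin{equation}\label{eq:single}
 \Pr\{Au+Bv=0\}\le N^{O(1)}
 \left(\frac{1+(1-2a)^r(1-2\beta)^g}{2}\right)^N .
\end{equation}
There are at most $2^{K+Nh_2(\delta)}=2^{N(1+R)/2}$ pairs with
$\beta\le\delta$, and the same bound holds for $\beta\ge1-\delta$.

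\paragraph{Heavy transmitted words.}
If $\beta\ge1-\delta$, then $(1-2\beta)^g<0$ because $g$ is odd. The right
side of~\eqref{eq:single} is at most $N^{O(1)}2^{-N}$. The union bound over
these pairs is exponentially small.

\paragraph{Light transmitted words with many active sockets.}
Let $\beta\le\delta$. A socket is active if its variable has value one.
The number of active sockets is $sN$, where $s=ra+g\beta$. The right side
of~\eqref{eq:single} is at most $N^{O(1)}2^{-N\gamma(s)}$, where
\[
 \gamma(s)=-\log_2\frac{1+e^{-2s}}2
\]
increases from zero to one. Put $s_0=1/100$, and define $s_1>s_0$ by
$\gamma(s_1)=(3+R)/4$. Since $(3+R)/4>(1+R)/2$, the pairs with $s\ge s_1$
contribute an exponentially small amount.

Choose $r_0\ge12$ such that $s_1/r_0\le1/2$ and
$2h_2(s_1/r_0)<\gamma(s_0)$. This choice depends only on $R$. If
$s_0\le s\le s_1$, then $a,\beta\le s_1/r_0$ because $g\ge r\ge r_0$. There
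are at most $2^{2Nh_2(s_1/r_0)}$ such pairs, and each has probability at
most $N^{O(1)}2^{-N\gamma(s_0)}$. Their contribution is also exponentially
small.

\paragraph{Few active sockets.}
It remains to treat $0<s<s_0$. In a solution, every check has an even
number of active sockets. Their total is therefore an even number $2m$,
and they lie in at most $m$ checks. Here $r/2\le m\le N/200$, since every
variable has degree at least $r$. For a fixed pair, a union bound over the
sets of $m$ checks bounds the probability by
\[
 \binom Nm\Bigl(\frac mN\Bigr)^{2m}\le\Bigl(\frac{em}N\Bigr)^m .
\]
A pair with $2m$ active sockets has total weight at most $2m/r$ among at
most $2N$ coordinates. There are at most $(erN/m)^{2m/r}$ such pairs. For
$r\ge12$ we have $(er)^{2/r}\le2$ and $(N/m)^{2/r}\le(N/m)^{1/2}$. The
contribution of a given $m$ is thus at most $(2e\sqrt{m/N})^m$. The base is
at most $2e/\sqrt{200}<1/2$, so the total is at most
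\[
 \sum_{m\ge2}\frac{4e^2m}{N}\,2^{2-m}=O(1/N).
\]
The three ranges together prove the lemma.
\end{proof}

\end{document}
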